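\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\ft{\mathfrak{t}}
\newcommand\calR{\mathcal{R}}
\newcommand\calY{\mathcal{Y}}
\newcommand\Cinf{\mathcal{C}^\infty}
\newcommand\ep{\epsilon}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\ad{\operatorname{ad}}
\newcommand\vol{\operatorname{vol}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuation of the resolvent and the compact dual]
{Analytic continuation of the resolvent \\
on symmetric spaces of noncompact type \\
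by way of the compact dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazzeo and Vasy that the Green
function of a symmetric space of noncompact type continues across the
spectrum, in the pole-free form due to Strohmaier. The radial wave kernel
depends holomorphically on the curvature, so it can be read off from the
Peter--Weyl expansion on the compact dual. No analysis at infinity is
needed, nor is Harish-Chandra's Plancherel theorem or his $c$-function.
\end{abstract}

\maketitle

\section{Introduction}
One of the first questions of scattering theory on a complete manifold is
whether the resolvent of the Laplacian can be continued through the
continuous spectrum. It is usually settled by analysis near infinity, which
on a symmetric space of higher rank is complicated. The purpose of this note
is to show that on these spaces such analysis can be avoided altogether.

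Let $M=G/K$ be a symmetric space of noncompact type, of rank $n$ and
dimension $m$, with any invariant metric and with base point $o$. Let
$\Delta\geq0$ be its Laplacian, $\rho$ the half sum of the positive
restricted roots counted with multiplicity, and $\lambda_0=|\rho|^2$. For
$\lambda\notin[\lambda_0,\infty)$ the Green function $G_o(\lambda)$ is the
distribution $f\mapsto((\Delta-\lambda)^{-1}f)(o)$. Mazzeo and Vasy
\cite[Theorem~1.1]{MV} proved that it continues meromorphically to a Riemann
surface $\widetilde\calY_{\pi/2}$, recalled in \S5.1, which allows for
ramification at translates of the poles arising in lower rank. They
conjectured that there are no poles, and Strohmaier \cite{St} confirmed this.
We prove both statements at once.

\begin{thm}\label{thm:main}
The function $z\mapsto G_o(\lambda_0+z^2)$, $\im z<0$, continues
holomorphically as a distribution to $S=\CC\setminus i[0,\infty)$.
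Consequently $G_o$ continues to $\widetilde\calY_{\pi/2}$, with no poles and
with no ramification other than at $\lambda_0$.
\end{thm}

There are two earlier approaches. That of \cite{MV} treats the radial
Laplacian as an $N$-body Hamiltonian. After complex scaling, a parametrix is
built on a compactification of the flat by induction on the rank, and
analytic Fredholm theory is applied. That of \cite{St} deforms a contour in
the Fourier inversion formula of Harish-Chandra and Helgason, and locates the
singularities of the Plancherel density by the Gindikin--Karpelevich formula.
(The published version of \cite{MV} also contains a deduction from the theory
of spherical functions.) The contour deformation is short, but the two
formul\ae\ carry the difficulty. Even with Rosenberg's simplification
\cite{Ro}, they require the expansion of the spherical functions at infinity,
estimates for its coefficients, the identification of the leading coefficient
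with an integral over a nilpotent group, and the factorization and evaluation
of that integral. See \cite[Ch.~IV]{He2}, and \cite{KKS} for another route,
also through asymptotics.

We keep Strohmaier's last step and replace everything on which it rests by
the following observation. Dilating along the geodesics through $o$ by a
factor $w$, as in \cite{MV}, and renormalizing the metric multiplies the
curvature by $w^2$. Thus $w=1$ gives $M$, while imaginary $w$ gives the
compact dual $M^*$. On $K$-invariant functions the Laplacians of all these
metrics have the \emph{same} principal part, the flat Laplacian of $T_oM$.
The radial wave equation therefore stays hyperbolic for complex $w$, and its
solution is holomorphic in $w$ by Duhamel's formula. On $M^*$ this solution
is a sum over the lattice points of an orthant, and the Euler--Maclaurin
formula continues the sum explicitly to $w=1$. The result is an integral with
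an elementary density, whose poles can be seen at a glance.

Besides the basic structure of symmetric spaces, we quote three results on
finite dimensional representations (the theorems of Peter--Weyl and
Cartan--Helgason, and Weyl's dimension formula), and the smooth and analytic
regularity of solutions of elliptic equations. There is no induction on the
rank, no Fredholm theory and no asymptotic expansion.

The duality between $M$ and $M^*$ has of course been used before. It relates
their heat coefficients \cite{CGW}, and in rank one it identifies the
identity term of the trace formula with a theta function of $M^*$
\cite{CV,BO}. Closest to our formula is Ramanujan's master theorem for
symmetric spaces, due to Bertram \cite{Be} in rank one and to \'Olafsson and
Pasquale \cite{OP} in general. There spherical series on $M^*$ are turned
into integrals on $M$, in the same coordinates that we use, and the
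Plancherel density is compared with the dimension polynomial. In those papers
the inversion formula on $M$ and the formula for the $c$-function are taken
as known. Here the wave equation takes their place.

\section{The compact dual and the radial Laplacian}
In this section we fix notation and state the standard facts that we use;
general references are \cite{He1,He2}. We also prove two elementary lemmas.

\subsection{Spherical functions}
Let $\fg=\fk+\fp$ be the Cartan decomposition. The metric on $\fp=T_oM$ is
the restriction of an invariant bilinear form $\langle\cdot,\cdot\rangle$ on
$\fg$, a positive multiple of the Killing form on each simple ideal, which we
extend complex bilinearly. We may take $G$ and $K$ to be connected subgroups
of the simply connected group with Lie algebra $\fg_\CC$. Let $U$ be the
compact connected subgroup with Lie algebra $\fk+i\fp$. The compact dual is
$M^*=U/K$, with the metric $-\langle\cdot,\cdot\rangle$. We identify $\fp$
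with $M$ by $X\mapsto\exp(X)K$.

Let $\fa\subset\fp$ be maximal abelian, and let $H:G\to\fa$ be the Iwasawa
projection, so that $g\in K\exp(H(g))N$. For $\nu\in\fa_\CC^*$ set
\[
\varphi_\nu(X)=\int_K e^{(\nu-\rho)(H(\exp(-X)k))}\,dk,
\qquad P=\Delta-|\rho|^2 .
\]
On $N$-invariant functions $P$ acts as $e^\rho\Delta_\fa e^{-\rho}$
\cite[Ch.~II, Proposition~3.8]{He2}, and the integrand is a translate of such
a function, whence
\begin{equation}\label{eq:eigen}
P\varphi_\nu=-\langle\nu,\nu\rangle\varphi_\nu .
\end{equation}
It is clear from the definition that $\varphi_\nu$ is entire in $\nu$, that
$|\varphi_{i\xi}|\leq\varphi_0$ for $\xi\in\fa^*$, and that each
$X$-derivative of $\varphi_{i\xi}$ is polynomially bounded in $\xi\in\fa^*$,
locally uniformly in $X$. Since $H$ vanishes on $K$, each Taylor coefficient
of $\varphi_\nu$ at $X=0$ is a polynomial in $\nu$.

By \eqref{eq:eigen},
$\int_M\bar u\,Pu=\int_M\varphi_0^2|\nabla(u/\varphi_0)|^2$ for
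$u\in\Cinf_c(M)$, so $P\geq0$. For an even Schwartz function $h$ on $\RR$, let
\[
k_h=h(\sqrt P)\delta_o,\qquad\text{so that}\quad
\int_M fk_h=(h(\sqrt P)f)(o).
\]
By local elliptic regularity, $(1+P)^{-l}\delta_o\in L^2(M)$ for large $l$.
The spectral theorem and elliptic regularity then show that $h\mapsto k_h$ is
continuous from the even Schwartz functions to $\Cinf(M)$.

\subsection{The spectrum of the compact dual}
Let $\alpha_1,\dots,\alpha_n$ be the simple restricted roots. Put
$\beta_j=2\alpha_j$ if this is a root, and $\beta_j=\alpha_j$ otherwise. We
identify $\fa^*$ with $\RR^n$ by the coordinates
\[
\nu_j=\langle\nu,\beta_j\rangle/|\beta_j|^2;
\]
the symbol $|\nu|$ still denotes the norm given by the metric. In terms of
the root multiplicities,
$\rho_j=\frac12m_{\beta_j}+\frac14m_{\beta_j/2}\geq\frac12$.

The Cartan--Helgason theorem states that the irreducible representations of
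$U$ with a nonzero $K$-fixed vector are exactly those, $(\pi_\mu,V_\mu)$,
with highest weight $\mu\in\NN^n\subset\fa^*$, where $\NN=\{0,1,\dots\}$; the
fixed vectors form a line \cite[Ch.~V, Theorem~4.1]{He2}, cf.\
\cite[\S1.3]{OP}. Let $e$ be a fixed unit vector and $v$ a highest weight
vector. Then $(\pi_\mu(g)v,e)=e^{\mu(H(g))}(v,e)$ for $g\in G$, so
$(v,e)\neq0$, and $\int_K\pi_\mu(k)v\,dk=(v,e)e$. It follows that
$\varphi_{\mu+\rho}(X)=(\pi_\mu(\exp(-X))e,e)$, which is entire in $X$.

Write $\nu=\mu+\rho$ and $d(\nu)=\dim V_\mu$. By the Peter--Weyl theorem,
$L^2(M^*)=\bigoplus_{\mu\in\NN^n}V_\mu$. The Laplacian is the Casimir
operator, so $\Delta_{M^*}+|\rho|^2$ acts on $V_\mu$ by $|\nu|^2$. By Schur
orthogonality, the component of $\delta_o$ in $V_\mu$ is the function
\begin{equation}\label{eq:PW}
\exp(iX)K\longmapsto d(\nu)\varphi_\nu(iX)/\vol M^* .
\end{equation}

To state the dimension formula, let $\ft$ be maximal abelian in the
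centralizer of $\fa$ in $\fk$, and let $\calR$ be the root system of
$\fg_\CC$ on the Euclidean space $\fa\oplus i\ft$. Elements of $\fa^*$ are
extended by zero on $i\ft$. Choose positive roots $\calR^+$ compatible with
the positive restricted roots, and let $\tau$ be their half sum, so that
$\tau|_\fa=\rho$. Weyl's formula
\begin{equation}\label{eq:Weyl}
d(\mu+\rho)=\prod_{\gamma\in\calR^+}
\frac{\langle\mu+\tau,\gamma\rangle}{\langle\tau,\gamma\rangle}
\end{equation}
extends $d$ to a polynomial on $\fa_\CC^*$. We need some of its zeros.

\begin{lemma}\label{lemma:zeros}
If $k$ is an integer with $0<k<2\rho_j$, then $d$ vanishes on the hyperplane
$\nu_j=\rho_j-k$.
\end{lemma}

\begin{proof}
Let $\calR_j\subset\calR$ be the subsystem of roots which vanish on
$\ker\beta_j\subset\fa$, and $\tau_j$ the half sum of its positive roots. Its
span contains $\beta_j$, which is the average of a root restricting to
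$\beta_j$ and the conjugate root. The set $\calR^+\setminus\calR_j$ consists
of the roots which are positive at the point of $\ker\beta_j$ where all other
$\beta_i$ equal $1$. The reflections of $\calR_j$ fix this point, hence
permute that set, and so $\tau-\tau_j\perp\calR_j$.

Put $\eta=\tau_j-k\beta_j$. For every $\mu\in\fa_\CC^*$ with $\mu_j=-k$ we
then have
\[
\langle\mu+\tau,\gamma\rangle=\langle\eta,\gamma\rangle,
\qquad\gamma\in\calR_j .
\]
Taking such a $\mu$ in $\ZZ^n$ shows that $\eta$ is an integral weight of
$\calR_j$. A regular integral weight is conjugate to $\tau_j$ plus a dominant
weight, so it has length at least $|\tau_j|$. But
\[
|\eta|^2=|\tau_j|^2-k(2\rho_j-k)|\beta_j|^2<|\tau_j|^2 .
\]
Hence $\eta$ is orthogonal to some $\gamma\in\calR_j$, and a factor of
\eqref{eq:Weyl} vanishes.
\end{proof}

\subsection{The radial Laplacian}
For $X\in\fp_\CC$ let $E(X)$ be the restriction of $\sinh(\ad X)/\ad X$ to
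$\fp_\CC$, and put $J_w(X)=\det E(wX)$. This is entire, $K$-invariant,
positive for real $w$ and $X$, and equal to $1$ at $X=0$. By the formula for
the differential of the exponential map \cite[Ch.~IV, Theorem~4.1]{He1}, the
metric
\[
g_w(Y,Y)=|E(wX)Y|^2,\qquad Y\in T_X\fp,
\]
is that of $M$ when $w=1$. When $w=i\ep$, it is the pullback of
$\ep^{-2}g_{M^*}$ under $X\mapsto\exp(i\ep X)K$, and this map embeds any
given ball about $0$ once $\ep>0$ is small. Where $J_w\neq0$, define
\[
P_w=\Delta_\fp-J_w^{-1}\nabla J_w\cdot\nabla-w^2|\rho|^2,
\]
with $\nabla$ and $\Delta_\fp\geq0$ the Euclidean gradient and Laplacian. The
next lemma is a version of a known identity, cf.\ \cite[Ch.~II, \S3]{He2}.

\begin{lemma}\label{lemma:radial}
On $K$-invariant distributions, $P_1=P$, and on a ball as above
$P_{i\ep}=\ep^2(\Delta_{M^*}+|\rho|^2)$.
\end{lemma}

\begin{proof}
If $u$ is smooth and $K$-invariant then $\nabla u(X)\perp[\fk,X]$, which
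means that $[X,\nabla u(X)]=0$. Hence $E(wX)$ fixes $\nabla u(X)$, so
$\nabla u$ is also the gradient of $u$ for $g_w$. The volume density of $g_w$
is $J_w$, and therefore
$\Delta_{g_w}u=-J_w^{-1}\operatorname{div}(J_w\nabla u)$, as required. For
distributions, convolve with a radial mollifier on $\fp$ and pass to the
limit.
\end{proof}

\section{Complex scaling}
We now let $w$ be complex, and construct two holomorphic functions of $w$.
The first joins $k_h$ to a lattice sum, and the second joins lattice sums to
integrals. By a Paley--Wiener function we mean the Fourier transform of an
element of $\Cinf_c$. Such a function is entire, and decreases rapidly where
the imaginary part of its argument is bounded.

\subsection{The scaled wave equation}

\begin{prop}\label{prop:wave}
Let $h$ be an even Paley--Wiener function on $\RR$. There is a holomorphic
map $w\mapsto\kappa_w\in\Cinf(\fp)$, defined near $[0,1]\subset\CC$, such
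that $\kappa_1=k_h$ and, for small $\ep>0$ and $X$ near $0$,
\begin{equation}\label{eq:compact}
\kappa_{i\ep}(X)=\frac{\ep^m}{\vol M^*}\sum_{\nu\in\rho+\NN^n}
h(\ep|\nu|)\,d(\nu)\,\varphi_\nu(i\ep X),
\end{equation}
the series converging with all derivatives.
\end{prop}

\begin{proof}
Write $h(r)=\int\psi(t)\cos(tr)\,dt$ with $\psi\in\Cinf_c(-T,T)$. Choose a
neighbourhood $\Omega$ of $[0,1]$ such that $J_w(X)\neq0$ for $w\in\Omega$,
$|X|\leq2T$, and a radial $\chi\in\Cinf_c(\{|X|<2T\})$ equal to $1$ near
$\{|X|\leq T\}$. The operator $Q_w=\chi\,(\Delta_\fp-P_w)$ is of first order,
so it is a holomorphic family of bounded maps $H^s(\fp)\to H^{s-1}(\fp)$ for
every $s$. With $D=\sqrt{\Delta_\fp}$ and $|t|\leq T$, put
\[
u^{(0)}(t)=\cos(tD)\delta_0,\qquad
u^{(l+1)}(t)=\int_0^t\frac{\sin((t-t')D)}{D}\,Q_wu^{(l)}(t')\,dt' .
\]
Fix $s<-m/2$. Since $D^{-1}\sin(tD)$ gains one derivative,
$\|u^{(l)}(t)\|_{H^s}\leq C^{l+1}|t|^l/l!$, locally uniformly in $w$. Thus
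$u_w=\sum_l u^{(l)}$ is holomorphic on $\Omega$ with values in
$\mathcal C([-T,T];H^s)$. Each term is $K$-invariant and, by finite speed of
propagation in $\fp$, supported in $|X|\leq|t|$, where $\chi=1$. Hence
\[
(\partial_t^2+P_w)u_w=0,\qquad u_w(0)=\delta_0,\quad\partial_tu_w(0)=0 .
\]

Let $\kappa_w=\kappa_w[\psi]=\int\psi(t)u_w(t)\,dt$. Then
\[
\Delta_\fp\kappa_w[\psi]=Q_w\kappa_w[\psi]-\kappa_w[\psi''] .
\]
So if $\kappa_w[\psi]$ is holomorphic with values in $H^s$ for every
$\psi\in\Cinf_c(-T,T)$, the same holds with $H^{s+1}$. It follows that
$\kappa_w$ is holomorphic with values in $\Cinf(\fp)$.

When $w=1$ or $w=i\ep$, Lemma~\ref{lemma:radial} shows that $u_w$ solves the
shifted wave equation on $M$ or on $(M^*,\ep^{-2}g_{M^*})$, respectively. Its
initial value is the Riemannian delta function, because $J_w(0)=1$. Having
compact support, $u_w(t)$ lies in the Sobolev scale of the Laplacian of that
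manifold, where the Cauchy problem is uniquely solved by the spectral
theorem. Thus $u_1(t)=\cos(t\sqrt P)\delta_o$ and $\kappa_1=k_h$. In the same
way $\kappa_{i\ep}$ is $h\bigl(\ep(\Delta_{M^*}+|\rho|^2)^{1/2}\bigr)$
applied to $\ep^m\delta_o$, the delta function of the rescaled metric. By
\eqref{eq:PW} this is \eqref{eq:compact}. The series converges in every
Sobolev space on $M^*$ since $h$ decreases rapidly.
\end{proof}

\subsection{Scaled lattice sums}
The next lemma rests on the Euler--Maclaurin formula, in the operator form
familiar from \cite{KP}. Set
\[
\Theta(\xi)=\prod_{j=1}^n\bigl(1-e^{-2\pi(\xi_j+i\rho_j)}\bigr),\qquad
\Gamma=\{\xi\in\CC^n:\ \im\xi_j=\tfrac12-\rho_j\ \text{for all }j\},
\]
and write $d\xi=d\xi_1\cdots d\xi_n$.

\begin{lemma}\label{lemma:sum}
Let $f$ be a Paley--Wiener function on $\RR^n$. There is a function $I_f(w)$,
holomorphic near $[0,1]$, such that for small $\ep>0$
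\[
I_f(i\ep)=\ep^n\sum_{\nu\in\rho+\NN^n}f(\ep\nu),
\qquad\text{while}\qquad
I_f(1)=\int_\Gamma\frac{f(\xi)}{\Theta(\xi)}\,d\xi .
\]
\end{lemma}

\begin{proof}
Write $f(\xi)=\int e^{ix\cdot\xi}g(x)\,dx$ with $g\in\Cinf_c(\RR^n)$, and put
\[
f_w(\xi)=\int e^{ix\cdot\xi}g(x)\prod_{j=1}^n
\frac{wx_j\,e^{w\rho_jx_j}}{e^{wx_j}-1}\,dx,\qquad
I_f(w)=\int_{[0,\infty)^n}f_w(\xi)\,d\xi .
\]
For $|\im w|$ small the product has no singularity on the support of $g$. So
$f_w$ is a Schwartz function depending holomorphically on $w$, and $I_f$ is
holomorphic.

Since $\int_{\ep k}^{\ep(k+1)}e^{ix\xi}\,d\xi
=e^{i\ep kx}(e^{i\ep x}-1)/(ix)$, the integral of $f_{i\ep}$ over the cube
$\ep(\mu+[0,1]^n)$ equals $\ep^nf(\ep(\mu+\rho))$. Summing over
$\mu\in\NN^n$ gives the first formula.

For the second, let $c_j=\rho_j-\frac12$ and $\ell(y)=(1+e^{-2\pi y})^{-1}$.
The classical Fourier transform of
$\ell'(y)=\frac\pi2\cosh^{-2}(\pi y)$ gives
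\[
\frac{x\,e^{\rho_jx}}{e^x-1}=e^{c_jx}\,\frac{x}{2\sinh(x/2)}
=\int_\RR e^{ix(y-ic_j)}\ell'(y)\,dy .
\]
Hence $f_1(\xi)=\int f(y-ic)\prod_j\ell'(y_j-\xi_j)\,dy$, and so
$I_f(1)=\int f(y-ic)\prod_j\ell(y_j)\,dy$. Finally,
$\prod_j\ell(y_j)=1/\Theta(y-ic)$.
\end{proof}

\section{The kernel of a function of the Laplacian}
Comparing the two continuations of \S3 will express $k_h$ as an integral with
density
\[
b(\xi)=\frac{(-i)^{m-n}}{\vol M^*}\,\frac{d(i\xi)}{\Theta(\xi)} .
\]
We first locate the poles of this function.

\begin{lemma}\label{lemma:b}
The function $b$ is holomorphic near, and polynomially bounded on, the
product of the strips $\frac12-\rho_j\leq\im\xi_j\leq0$. It is also
holomorphic near every point $r\omega$ with $\re r>0$ and $\omega\in\fa^*$.
\end{lemma}

\begin{proof}
The $j$th factor of $\Theta$ is bounded away from zero for $|\re\xi_j|\geq1$.
Its zeros are simple, and lie at $\xi_j=i(k-\rho_j)$, $k\in\ZZ$. Those in the
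strip have $1\leq k\leq\rho_j$, and by Lemma~\ref{lemma:zeros} the polynomial
$d(i\xi)$ is divisible by the product of all the corresponding linear
factors. At the remaining zeros $\xi_j$ is imaginary and nonzero, which
$r\omega_j$ never is.
\end{proof}

\begin{prop}\label{prop:kernel}
For every even $h\in\Cinf_c(\RR)$,
\begin{equation}\label{eq:kernel}
k_h(X)=\int_{\fa^*}h(|\xi|)\,\varphi_{i\xi}(X)\,b(\xi)\,d\xi .
\end{equation}
\end{prop}

\begin{proof}
Both sides make sense for even Schwartz functions $h$. Their difference,
$\mathcal E[h]\in\Cinf(M)$, depends linearly and continuously on $h$.

\medskip
\noindent{\bf Step 1: The Taylor series at $o$.}
Suppose first that $h$ is an even Paley--Wiener function. Then $h(|\xi|)$ is
a Paley--Wiener function on $\fa^*$. Indeed, it decreases rapidly, and its
inverse Fourier transform $\int\psi(t)\cos(t\sqrt{\Delta_\fa})\delta_0\,dt$
has compact support. Fix a multi-index $a$, and split the polynomial
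$q(\nu)=d(\nu)\,\partial_X^a\varphi_\nu(0)$ into its homogeneous parts $q_l$
of degree $l$. Each $f^l(\xi)=q_l(\xi)h(|\xi|)$ is again a Paley--Wiener
function. Differentiating \eqref{eq:compact} and using
Lemma~\ref{lemma:sum}, we find that
\[
\partial_X^a\kappa_w(0)=\frac{w^{|a|}}{\vol M^*}
\sum_l(-iw)^{m-n-l}\,I_{f^l}(w)
\]
for $w=i\ep$, $\ep>0$ small. Both sides are meromorphic in a connected
neighbourhood of $[0,1]$, so they agree at $w=1$. As
$\sum_li^lq_l(\xi)=q(i\xi)$, this says that
\[
\partial_X^ak_h(0)=\int_\Gamma h(|\xi|)\,
\partial_X^a\varphi_{i\xi}(0)\,b(\xi)\,d\xi,
\]
where $h(|\xi|)$ stands for its entire extension. By Lemma~\ref{lemma:b} we
may move $\Gamma$ to $\RR^n$, one variable at a time. Thus $\mathcal E[h]$
vanishes to infinite order at $o$. By density, the same is true for every
even Schwartz function $h$.

\medskip
\noindent{\bf Step 2: Analyticity.}
Now let $h\in\Cinf_c(\RR)$ be even. By \eqref{eq:eigen},
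$P\mathcal E[h]=\mathcal E[r^2h(r)]$. Hence the smooth function
$v(s,\cdot)=\mathcal E[h(r)\cosh(sr)]$ on $\RR\times M$ satisfies
$(P-\partial_s^2)v=0$. Solutions of elliptic equations with real analytic
coefficients are real analytic \cite[Theorem~8.6.1]{Ho}. So
$\mathcal E[h]=v(0,\cdot)$ is real analytic on $M$, and by Step~1 it vanishes
identically.
\end{proof}

\begin{rem}
For the hyperbolic plane of curvature $-1$ we have $\rho_1=\frac12$,
$d(\nu)=2\nu$ and $\vol M^*=4\pi$. Then
$b(\xi)+b(-\xi)=\frac1{2\pi}\xi\tanh\pi\xi$, the familiar Plancherel density.
\end{rem}

\section{Continuation of the resolvent}

\subsection{The domain of continuation}
In the variable $z=\sqrt{\lambda-\lambda_0}$ the physical sheet is the half
plane $\im z<0$. The surface $\widetilde\calY_{\pi/2}$ of \cite[\S5.3]{MV} is
glued from open sets $\calY_\beta\subset S$, $0\leq\beta<\pi/2$. Each
$\calY_\beta$ contains the physical sheet, and is obtained from the sector
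$-\pi-\beta<\arg z<\beta$ by removing cuts which issue from the thresholds.
Points of different $\calY_\beta$ are identified only if they have the same
image in $S$. Therefore, wherever the thresholds may lie, the inclusions
define a holomorphic map $\widetilde\calY_{\pi/2}\to S$ which is the identity
on the physical sheet. A holomorphic continuation to $S$ pulls back under
this map to one on $\widetilde\calY_{\pi/2}$, which depends on $z$ alone. So
it suffices to prove the first assertion of Theorem~\ref{thm:main}.

\subsection{Deformation of the contour}
We conclude as in \cite{St}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $f\in\Cinf_c(M)$ put $\tilde f(\xi)=\int_Mf\varphi_{i\xi}$. This is
entire. It decreases rapidly on $\fa^*$, since
$|\xi|^{2l}|\tilde f(\xi)|\leq\int_M|P^lf|\,\varphi_0$ by \eqref{eq:eigen}.
Write $d\xi=r^{n-1}\,dr\,d\omega$ with $r=|\xi|$, and let
\[
F(r)=r^{n-1}\int_{|\omega|=1}\tilde f(r\omega)\,b(r\omega)\,d\omega .
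\]
By Lemma~\ref{lemma:b}, $F$ is holomorphic in $\re r>0$, and it is bounded
and rapidly decreasing on $(0,\infty)$. Pairing \eqref{eq:kernel} with $f$
gives $(h(\sqrt P)f)(o)=\int_0^\infty hF\,dr$.

Let $\im z<0$, and take $h(r)=\chi(r/L)(r^2-z^2)^{-1}$, where
$\chi\in\Cinf_c(\RR)$ is even and $\chi(0)=1$. As $L\to\infty$,
$P^lh(\sqrt P)f\to P^l(P-z^2)^{-1}f$ in $L^2$ for every $l$, so the values at
$o$ converge as well. We obtain
\begin{equation}\label{eq:green}
G_o(\lambda_0+z^2)(f)=\int_0^\infty\frac{F(r)}{r^2-z^2}\,dr .
\end{equation}

For $z$ in the open fourth quadrant and $R>1$, Cauchy's theorem lets us
replace the segment $[1/R,R]$ by the other three sides of the rectangle
$[1/R,R]+i[0,R]$. The new integral is holomorphic in $z$ on the union of that
quadrant with $(1/R,R)+i[0,R)$. Letting $R$ increase, we continue
\eqref{eq:green} to $\re z>0$. Starting from the third quadrant, where the
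relevant pole is $r=-z$, and using the rectangles $[1/R,R]-i[0,R]$, we
likewise continue it to $\re z<0$. These two half planes are disjoint, and
together with $\im z<0$ they cover $S$.

Finally, for $f$ supported in a fixed compact set, each of these integrals is
bounded by a constant times a $\mathcal C^l$ norm of $f$, locally uniformly
in $z$. The continuation is therefore a holomorphic family of distributions.
\end{proof}

\begin{rem}
Mazzeo and Vasy expected the singularities on the omitted ray to reflect a
spectral problem on the compact dual. The proof exhibits such a link. The
only obstructions to moving the contour are the poles of $b$, and these lie
on the hyperplanes $i\xi_j\in\rho_j+\ZZ$, which cut out the lattice
containing the spectral parameters $\rho+\NN^n$ of $M^*$.
\end{rem}

\end{document}
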